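\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bE{\mathbb{E}}\def\bP{\mathbb{P}}\def\bR{\mathbb{R}}
\def\sX{\mathscr{X}}\def\sD{\mathscr{D}}\def\sF{\mathscr{F}}
\def\cP{\mathcal{P}}\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}
\def\EE{\mathbf{E}}\def\mV{\mathsf{V}}\def\La{\mathsf{\Lambda}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Wiener-Hopf Factorization for General Time-Inhomogeneous\\ Markov Processes, and the Conditions for Its Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

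\begin{document}
\maketitle

\begin{abstract}
Bielecki, Cheng, Cialenco and Gong obtained a Wiener-Hopf factorization for a finite Markov chain with a bounded and continuous generator function, and an additive functional whose rate is nonzero and independent of time. Their factors are unique subject to a support condition together with a semigroup condition. We prove the factorization for every right-continuous time-inhomogeneous strong Markov process and every measurable rate for which the functional is defined. The rate may depend on time, vanish and change sign. We also determine the role of the two conditions. The semigroup condition alone always gives uniqueness. The support condition alone does so for finite chains, but not for general state spaces. In the original setting both can be deleted: the Wiener-Hopf equation has exactly one bounded solution. This can fail as soon as the rate changes sign in time.

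\medskip\noindent\textsc{Keywords:} Time-inhomogeneous Markov process, Wiener-Hopf factorization, operator Riccati equation, passage time.

\noindent\textsc{MSC2020:} 60J25, 60J27, 60J55, 47A62.
\end{abstract}

\section{Introduction}

This paper removes the regularity assumptions from the time-inhomogeneous Wiener-Hopf factorization and identifies what makes the factors unique. We begin by recalling the known results.

Let $X$ be a Markov chain on a finite set $\EE$ with generator matrix $\La$. Let $v:\EE\to\bR\setminus\{0\}$, $\EE_\pm:=\{\pm v>0\}$ and $\mV:=\diag(v)$. Barlow, Rogers and Williams \cite{BRW80} block-diagonalized $\mV^{-1}(\La-c\,\mathsf I)$ for $c>0$. They showed that the factors are unique and that they describe $X$ at the passage times of $\int v(X_t)\,dt$. Piecewise constant generator functions were treated in \cite{BCGH18}. The following theorem of Bielecki, Cheng, Cialenco and Gong is our starting point. In it $\sX_\pm:=\bR_+\times\EE_\pm$.

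\begin{theorem}[{\cite[Theorems 3.1 and 3.2]{BCCG19}}]\label{thm:old}
Let $s\mapsto\La_s$ be a bounded and continuous generator function. Exactly one quadruple $(S^+,H^+,S^-,H^-)$ satisfies
\begin{equation}\label{eq:old}
\mV^{-1}\Big(\frac{\partial}{\partial s}+\La_s\Big)\begin{pmatrix}I&S^-\\S^+&I\end{pmatrix}\binom{g^+}{g^-}=\begin{pmatrix}I&S^-\\S^+&I\end{pmatrix}\binom{H^+g^+}{-H^-g^-},\qquad g^\pm\in C_0^1(\sX_\pm),
\end{equation}
where $S^\pm:C_0(\sX_\pm)\to C_0(\sX_\mp)$ are bounded and preserve $C_0^1$, subject to two conditions:
\begin{itemize}
\item \emph{(support)} if $g^\pm$ vanishes from some time on, then $S^\pm g^\pm$ vanishes from the same time on;
\item \emph{(semigroup)} $H^\pm$, with domain $C_0^1(\sX_\pm)$, generates a Feller semigroup.
\end{itemize}
The factors $S^\pm$ are the first return operators of $\int v(X_t)\,dt$, and $H^\pm$ generate its passage semigroups.
\end{theorem}

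Later work has treated the two-sided exit problem \cite{BCG23}, where the characterization by \eqref{eq:old} is again stated for bounded continuous $\La$, and Brownian motion with time-dependent coefficients \cite{BCG20}. Periodic and duration-dependent fluid models are analyzed by other means in \cite{MO16,AMP23}. For time-homogeneous processes on infinite state spaces see \cite{RW80,LMRW82,BO14}. To our knowledge, Theorem \ref{thm:old} has remained the most general existence and uniqueness theorem for \eqref{eq:old}.

We improve it in two directions. First, $X$ may be any right-continuous strong Markov process on a Polish space, and $v=v(t,x)$ any Borel function that is locally integrable along its paths (Theorems \ref{thm:main} and \ref{thm:prob}). For finite chains this covers all locally integrable $\La$ and $v$. Second, for finite chains either condition suffices by itself, and neither is needed if the sign of $v$ does not depend on time (Theorem \ref{thm:finite}). Counterexamples show where this stops (Theorem \ref{thm:sharp}). Theorem \ref{thm:C0} gives the corresponding results on $C_0$. In particular, Theorem \ref{thm:old} is true with both conditions deleted.

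Identifying the factors through martingales is an idea of \cite{LMRW82,Rog94} that is also used in \cite{BCCG19}. Here existence is derived from a pathwise identity for level crossings, which needs no regularity. The stronger uniqueness results rest on a subexponential resolvent bound that we extract from the equation itself. That such bounds yield uniqueness is the principle behind Lyubich's theorem for Cauchy problems \cite[Section 4.1]{Paz83}. The rearrangement \eqref{eq:star} that produces the bound is akin to the Cayley transform used for matrix Riccati equations \cite{GLX06}.

\section{Setup and the main goal of the paper}

\subsection{Preliminaries}

Let $\EE$ be a Polish space and $\sX:=\bR_+\times\EE$. We write $z=(s,x)$ for a point of $\sX$, so $s$ is always the time coordinate of $z$. Let $X$ be the coordinate process on the right-continuous $\EE$-valued paths, and put $Z_t:=(t,X_t)$. We are given laws $\bP_z$, Borel in $z$, under which $X_t=x$ for $t\le s$. We are also given a Borel function $v:\sX\to\bR$. Under $\bP_z$ we set
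\[
\phi_t:=\int_s^tv(Z_r)\,dr,\qquad\rho_t:=\int_s^t|v(Z_r)|\,dr,\qquad t\ge s,
\]
and we abbreviate $\int f(Z_t)\,d\phi_t$ to $\int f\,d\phi$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
For every $z\in\sX$:
\begin{itemize}
\item[(i)] if $\sigma\ge s$ is a finite stopping time of the usual augmentation $(\sF_t)$ of the natural filtration, then the $\bP_z$-conditional law of $X_{\cdot\vee\sigma}$ given $\sF_\sigma$ is $\bP_{Z_\sigma}$;
\item[(ii)] $\bP_z$-a.s., $\rho_t<\infty$ for all $t\ge s$.
\end{itemize}
\end{assumption}

Killing is included by adding an absorbing state on which $v=0$. We speak of a \emph{finite chain} if $\EE$ is finite, $X$ has a measurable generator function $(\La_t)$, and $\|\La_t\|:=\max_i|\La_t(i,i)|$ and all $v(t,i)$ are locally integrable in $t$. A finite chain satisfies Assumption \ref{ass}. It also satisfies
\begin{equation}\label{eq:B}
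\text{for each $T$ there is $c_T<\infty$ such that $\rho_T\le c_T$, $\bP_z$-a.s., for all $z$ with $s\le T$.}
\end{equation}
We assume \eqref{eq:B} only where we say so.

A Borel set $N\subset\sX$ is \emph{null} if $\int_s^\infty\1_N\,d\rho=0$, $\bP_z$-a.s., for every $z$. On $\sX$, ``a.e.'' refers to these sets. For a finite chain they are the null sets of the measure $|v(t,i)|\,dt$. Put $\sX_\pm:=\{\pm v>0\}$. We use the following notation.
\begin{itemize}
\item $L^\infty_T(\sX)$ is the Banach space of bounded Borel functions that vanish for $s\ge T$, modulo null sets, with the essential supremum norm $\|\cdot\|$.
\item $L^\infty_c(\sX):=\bigcup_TL^\infty_T(\sX)$, and similarly for $\sX_\pm$. Functions on $\sX_\pm$ are extended by zero.
\item $f^\pm$ is the restriction of $f$ to $\sX_\pm$. Since $\{v=0\}$ is null, we identify $f$ with $\binom{f^+}{f^-}$.
\item $U_\lambda f(z):=\bE_z\int_s^\infty e^{-\lambda\rho}f\,d\rho$ for $\lambda>0$. Thus $|\lambda U_\lambda f|\le\|f\|$ everywhere.
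\end{itemize}

\subsection{The operator to be factorized}

Let $u,f\in L_c^\infty(\sX)$. We write $u\in\sD(L)$ and $Lu=f$ if $u$ has a bounded Borel version, vanishing for large $s$, such that $u(Z_t)-\int_s^tf\,d\phi$ is a right-continuous local martingale under every $\bP_z$. We call this version \emph{regular}, and we use it for all pointwise statements about $u$.

\begin{lemma}\label{lem:L}
\begin{itemize}
\item[(i)] The regular version and $Lu$ are determined by $u$. For all $z$ and $\lambda>0$,
\begin{equation}\label{eq:U}
u(z)=U_\lambda\big(\lambda u-\sgn(v)Lu\big)(z),\qquad|u(z)|\le\|u\1_{[s,\infty)\times\EE}\|.
\end{equation}
\item[(ii)] Let $u$ be bounded, Borel and zero for large $s$. Let $m\in L^\infty_c(\sX)$ and $\lambda\in\bR$. Then $u$ is regular with $(\lambda-L)u=m$ if and only if
\begin{equation}\label{eq:Dynkin}
u(z)=\bE_z\Big(e^{-\lambda\phi_\sigma}u(Z_\sigma)+\int_s^\sigma e^{-\lambda\phi}m\,d\phi\Big)
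\end{equation}
for all $z$ and all stopping times $\sigma\ge s$ such that $\sigma$ and $\rho_\sigma$ are bounded.
\item[(iii)] For a finite chain, $Lu=f$ if and only if $u$ has a compactly supported, absolutely continuous version with $\partial_su+\La_su=vf$ for Lebesgue-a.e.\ $s$. This version is the regular one.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u,f$ be as in the definition. By the product rule,
\[
e^{-\lambda\rho_t}u(Z_t)+\int_s^te^{-\lambda\rho}\big(\lambda u-\sgn(v)f\big)\,d\rho
\]
is a bounded martingale. This gives the equality in \eqref{eq:U}, and letting $\lambda\to\infty$ gives the inequality. Hence, if $u=0$ a.e., then $u=0$ everywhere. In that case $\int f\,d\phi$ is a continuous local martingale of finite variation, so $f=0$ a.e.

(ii) By the product rule, the first property means that $Y_t:=e^{-\lambda\phi_t}u(Z_t)+\int_s^te^{-\lambda\phi}m\,d\phi$ is a right-continuous local martingale. Optional stopping then gives \eqref{eq:Dynkin}. Conversely, stop $Y$ when $t-s+\rho_t$ reaches $n$. By \eqref{eq:Dynkin}, the resulting bounded optional process has the same mean at all stopping times. By the optional section theorem it is indistinguishable from a right-continuous martingale.

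(iii) Sufficiency is Dynkin's formula. For necessity, let $\tilde u$ be the compactly supported solution of the differential equation. Then $(u-\tilde u)(Z_t)$ is a bounded martingale that vanishes for large $t$, so $u=\tilde u$.
\end{proof}

Thus $L$ is the general form of $\mV^{-1}(\partial_s+\La_s)$. Under \eqref{eq:B}, part (ii) and the strong Markov property show that $\lambda-L:\sD(L)\to L^\infty_c(\sX)$ is bijective for every real $\lambda$, with inverse
\begin{equation}\label{eq:K}
K_\lambda m(z):=\bE_z\int_s^\infty e^{-\lambda\phi}m\,d\phi .
\end{equation}

\subsection{Passage times and the main goal}

For $\ell\ge0$ let $\tau^\pm_\ell:=\inf\{t\ge s:\pm\phi_t>\ell\}$. We wish to characterize analytically the functions
\[
W^\pm_\ell g(z):=\bE_z\big(g(Z_{\tau_\ell^\pm})\1_{\{\tau^\pm_\ell<\infty\}}\big),\qquad z\in\sX,\quad g\in L^\infty_c(\sX_\pm).
\]
Following \cite{BCCG19}, we introduce the first return operators and the passage semigroups, together with the resolvents of the latter:
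\[
J^\pm g:=(W_0^\pm g)|_{\sX_\mp},\qquad\cP_\ell^\pm g:=(W_\ell^\pm g)|_{\sX_\pm},\qquad R^\pm_\lambda g:=\int_0^\infty e^{-\lambda\ell}\cP^\pm_\ell g\,d\ell\quad(\lambda>0).
\]
The integral is taken pointwise. We will see that these operators respect null sets, and that $R^\pm_\lambda=(\lambda-G^\pm)^{-1}$ for a unique operator $G^\pm$. We call $G^\pm$ the generator of $(\cP^\pm_\ell)$.

\section{Main Results}

The Wiener-Hopf equation is
\begin{equation}\label{eq:WH}
L\begin{pmatrix}I&S^-\\S^+&I\end{pmatrix}\binom{g^+}{g^-}=\begin{pmatrix}I&S^-\\S^+&I\end{pmatrix}\binom{H^+g^+}{-H^-g^-},\qquad g^\pm\in\sD(H^\pm).
\end{equation}
A \emph{solution} consists of bounded linear operators $S^\pm:L^\infty_c(\sX_\pm)\to L^\infty_c(\sX_\mp)$ and linear operators $H^\pm$ in $L^\infty_c(\sX_\pm)$ such that the left side is defined, \eqref{eq:WH} holds, and $\lambda-H^\pm$ is onto for some real $\lambda$. The last requirement takes the place of the prescribed domain in \eqref{eq:old}. Without it one could shrink $\sD(H^\pm)$ at will. The support and semigroup conditions take the following form.
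\begin{itemize}
\item[(a)] $S^\pm$ is integration against a signed kernel of uniformly bounded total variation, and $|S^\pm|(z,\cdot)$ gives no mass to times before $s$.
\item[(b)] For every $\lambda>0$, $\lambda-H^\pm$ is bijective and $\|(\lambda-H^\pm)^{-1}\|\le1/\lambda$.
\end{itemize}
Neither condition involves positivity.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, equation \eqref{eq:WH} has exactly one solution satisfying \emph{(b)}. This solution also satisfies \emph{(a)}.
\end{theorem}

\begin{theorem}\label{thm:prob}
The solution in Theorem \ref{thm:main} is $(J^+,G^+,J^-,G^-)$. For $g\in L^\infty_c(\sX_+)$ and $\ell\geq0$ we have $W^+_\ell g=\binom I{J^+}\cP^+_\ell g$ a.e. For $\lambda>0$, the regular version of $\binom I{J^+}(\lambda-G^+)^{-1}g$ equals $\int_0^\infty e^{-\lambda\ell}W^+_\ell g\,d\ell$ at every point. The analogous statements hold for the sign $-$.
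\end{theorem}

For finite chains much less is needed for uniqueness.

\begin{theorem}\label{thm:finite}
Consider a finite chain.
\begin{itemize}
\item[(i)] $(J^+,G^+,J^-,G^-)$ is the only solution of \eqref{eq:WH} satisfying \emph{(a)}.
\item[(ii)] Suppose that for each $i$ the function $\sgn v(\cdot,i)$ is Lebesgue-a.e.\ equal to a constant in $\{-1,0,1\}$. Then \eqref{eq:WH} has no other solution at all. Moreover, $\Psi:=\left(\begin{smallmatrix}I&J^-\\J^+&I\end{smallmatrix}\right)$ is invertible on $L^\infty_c(\sX)$, and, with equality of domains,
\[
L=\Psi\,\diag(G^+,-G^-)\,\Psi^{-1}.
\]
\end{itemize}
\end{theorem}

The next theorem shows that sign changes cannot be allowed in part (ii), and that finiteness cannot be dropped from part (i).

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(i)] Consider a finite chain with $\La\equiv0$. If some $v(\cdot,i)$ takes both signs on sets of positive Lebesgue measure, then \eqref{eq:WH} has a second solution, in which $S^\pm$ are positive contractions.
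\item[(ii)] There are an infinite $\EE$ and a model satisfying Assumption \ref{ass} and \eqref{eq:B} for which \eqref{eq:WH} has two solutions satisfying \emph{(a)}.
\end{itemize}
\end{theorem}

In particular, let $\EE$ be finite and let $v$ be locally integrable and nowhere zero. Then \eqref{eq:WH} is uniquely solvable for every $\La$ if and only if no $v(\cdot,i)$ changes sign, Lebesgue null sets being disregarded.

Finally we return to the spaces of Theorem \ref{thm:old}. Consider a finite chain with $v(t,i)=v(i)\neq0$. Let $\mathsf A_s$ and $\mathsf B_s$ be the $\EE_+\times\EE_+$ and $\EE_+\times\EE_-$ blocks of $\La_s$, and let $\mV_+$ be the $\EE_+\times\EE_+$ block of $\mV$. For a bounded operator $S:C_0(\sX_+)\to C_0(\sX_-)$ put
\[
L_0u:=\mV^{-1}(\partial_su+\La u),\qquad H_Sg:=\mV_+^{-1}(\partial_sg+\mathsf Ag+\mathsf BSg).
\]
Each operator is defined on those locally absolutely continuous functions in $C_0$ for which the right side agrees a.e.\ with a function in $C_0$. The first row of \eqref{eq:old} expresses $H^+$ by this formula. The ``$+$'' half of the equation therefore becomes
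\begin{equation}\label{eq:WH0}
L_0\binom ISg=\binom ISH_Sg,\qquad g\in\sD(H_S).
\end{equation}

\begin{theorem}\label{thm:C0}
Consider a finite chain with $v(t,i)=v(i)\ne0$.
\begin{itemize}
\item[(i)] $J^+$ maps $C_0(\sX_+)$ into $C_0(\sX_-)$ and solves \eqref{eq:WH0}. The family $(\cP^+_\ell)$ is a Feller semigroup with generator $H_{J^+}$.
\item[(ii)] $J^+$ is the only bounded solution of \eqref{eq:WH0} that satisfies the support condition of Theorem \ref{thm:old}.
\item[(iii)] $J^+$ is the only bounded solution of \eqref{eq:WH0} if
\begin{equation}\label{eq:UI}
\lim_{\delta\downarrow0}\,\sup_{s\ge0}\int_s^{s+\delta}\|\La_t\|\,dt=0,
\end{equation}
in particular if $\La$ is bounded and measurable.
\end{itemize}
The analogous statements hold for the sign $-$.
\end{theorem}

\begin{remark}
If $\La$ is bounded and continuous, then $\sD(H_S)=C_0^1(\sX_+)$ for every $S$, and $\sD(L_0)=C_0^1(\sX)$. So Theorem \ref{thm:C0} contains Theorem \ref{thm:old} and shows that its two conditions are redundant. We have not determined whether \eqref{eq:UI} can be omitted in (iii). No such hypothesis is needed on $L^\infty_c$, by Theorem \ref{thm:finite}(ii).
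\end{remark}

\begin{remark}
Under \eqref{eq:B} no unbounded operators are needed to state the problem. Write $K_0$ in blocks according to $\sX_\pm$. By Lemma \ref{lem:graph} below, the ``$+$'' half of \eqref{eq:WH} is equivalent to the Riccati equation
\[
K_{-+}+K_{--}S^+=S^+(K_{++}+K_{+-}S^+).
\]
Unconditional uniqueness has no counterpart for matrices. For example, let $v=\pm1$ on two states, let the chain jump from $+$ to $-$ at rate $b>0$, and let $-$ be absorbing. The matrix Riccati equation with discount $c$ has the two roots $0$ and $1+2c/b$. The second root is the symbol of $1-(2/b)\partial_s$, which is unbounded.
\end{remark}

\section{Proofs of the main results}

Equation \eqref{eq:WH} splits into two halves, which are exchanged by $v\mapsto-v$. We treat the ``$+$'' half and drop the superscript. With $\wh S:=\binom IS$, it reads $L\wh Sg=\wh SHg$ for $g\in\sD(H)$. Theorem \ref{thm:sharp} is proved in Appendix \ref{app}.

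\subsection{A lemma on level crossings}

For $t\geq s$ and $y\ge\phi_t$, let $\theta(t,y):=\inf\{r\ge t:\phi_r>y\}$. We use the convention $g(Z_\infty)=0$.

\begin{lemma}\label{lem:cross}
\begin{itemize}
\item[(i)] Let $N$ be null, and let $p(z,\ell):=\bP_z(\tau_\ell<\infty,\ Z_{\tau_\ell}\notin\sX_+\setminus N)$. For every $z$, $p(z,\ell)=0$ for a.e.\ $\ell$. For every $\ell\ge0$, $p(z,\ell)=0$ for a.e.\ $z$. Also, $\bP_z(\tau_0=s)=1$ for a.e.\ $z\in\sX_+$.
\item[(ii)] Let $g$ be bounded and Borel, let $\lambda>0$, and put $\Phi_t:=\int_{\phi_t}^\infty e^{-\lambda y}g(Z_{\theta(t,y)})\,dy$. Then, $\bP_z$-a.s.,
\begin{equation}\label{eq:path}
\Phi_s=\Phi_t+\int_s^te^{-\lambda\phi_r}g(Z_{\theta(r,\phi_r)})\,d\phi_r,\qquad t\ge s.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Fix a path on which $\rho$ is finite and $\int\1_N\,d\rho=0$. The area formula for absolutely continuous functions says that
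\begin{equation}\label{eq:area}
\int_s^\infty h(t)\,d\rho_t=\int_\bR\sum_{t:\,\phi_t=y}h(t)\,dy\qquad\text{for Borel }h\ge0.
\end{equation}
Call a level $y\ne0$ \emph{good} if $\{t:\phi_t=y\}$ is locally finite and, at each of its points, $Z_t\notin N$ and $\phi$ has derivative $v(Z_t)\neq0$. Apply \eqref{eq:area} to the indicators of bounded intervals and of the set of exceptional times. It follows that a.e.\ level is good. By \eqref{eq:area} again, for each $\ell$ the level $\phi_t+\ell$ is good for $d\rho$-a.e.\ $t$.

The visits to a good level $y$ are alternately upcrossings and downcrossings. If $y\ge\phi_t$, then $\theta(t,y)$ is the first upcrossing in $[t,\infty)$. So either $\theta(t,y)=\infty$ or $Z_{\theta(t,y)}\in\sX_+\setminus N$.

(i) Since $\tau_\ell=\theta(s,\ell)$, the first claim follows from Fubini's theorem. The Markov property at $t$, applied to $\theta(t,\phi_t+\ell)$, gives $\bE_z\int p(Z_t,\ell)\,d\rho_t=0$. This is the second claim. The third follows in the same way, because $\theta(t,\phi_t)=t$ when $\phi_t$ is good and $Z_t\in\sX_+$.

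(ii) For a good level $y$, the function $r\mapsto\1_{\{\phi_r<y\}}g(Z_{\theta(r,y)})$ is constant between crossings of $y$. Across a crossing at time $r$ it changes by $-\sgn(v(Z_r))\,g(Z_{\theta(r,\phi_r)})$. For $y\neq\phi_t$, sum these changes over $(s,t)$. Then multiply by $e^{-\lambda y}$, integrate in $y$, and use \eqref{eq:area}.
\end{proof}

\subsection{Existence of the Wiener-Hopf factorization}

\begin{proposition}\label{prop:exist}
The generator $G$ is well defined, and $(J,G)$ is a solution satisfying \emph{(a)} and \emph{(b)}. The formulas in Theorem \ref{thm:prob} hold.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $g\in L^\infty_c(\sX_+)$ and $u_\lambda:=\int_0^\infty e^{-\lambda\ell}W_\ell g\,d\ell$. By Lemma \ref{lem:cross}(i), the class of $W_\ell g$ and every value of $u_\lambda$ depend only on the class of $g$, and $W_0g=\wh Jg$ a.e. The strong Markov property gives
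\[
W_{h+\ell}g(z)=\bE_z\big((W_\ell g)(Z_{\tau_h})\big),\qquad h,\ell\ge0 .
\]
Combine this with Lemma \ref{lem:cross}(i). Taking $h=0$, we get $W_\ell g=\wh J\cP_\ell g$ and $u_\lambda=\wh JR_\lambda g$ a.e. For general $h$, we get the semigroup property and, after integration, the resolvent equation $R_\lambda-R_\mu=(\mu-\lambda)R_\lambda R_\mu$. Clearly $\|R_\lambda\|\le1/\lambda$, and $J$ satisfies (a).

\textbf{Step 2.} Let $\sigma$ be as in Lemma \ref{lem:L}(ii). Then
\[
\bE_z(\Phi_\sigma\,|\,\sF_\sigma)=e^{-\lambda\phi_\sigma}u_\lambda(Z_\sigma),\qquad\bE_z\big(g(Z_{\theta(r,\phi_r)})\,|\,\sF_r\big)=W_0g(Z_r).
\]
Taking expectations in \eqref{eq:path} at $t=\sigma$ gives \eqref{eq:Dynkin} with $u=u_\lambda$ and $m=W_0g$. Hence $u_\lambda$ is regular and
\begin{equation}\label{eq:res}
(\lambda-L)\wh JR_\lambda g=\wh Jg .
\end{equation}
In particular $R_\lambda$ is injective. By the resolvent equation, $G:=\lambda-R_\lambda^{-1}$ does not depend on $\lambda$. It satisfies (b), and \eqref{eq:res} says that $L\wh J=\wh JG$ on $\sD(G)$.
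\end{proof}

\subsection{Uniqueness of the Wiener-Hopf factorization}

We use two known facts about Laplace transforms with values in a Banach space $Y$.
\begin{itemize}
\item[(W)] \cite[Theorem 1.1]{Are87} Let $r:(0,\infty)\to Y$ be smooth, with $\|r^{(n)}(\lambda)\|\le Cn!\lambda^{-n-1}$ for all $n\ge0$ and $\lambda>0$. Then $r(\lambda)=\lambda\int_0^\infty e^{-\lambda y}F(y)\,dy$ for a $C$-Lipschitz function $F:\bR_+\to Y$ with $F(0)=0$.
\item[(M)] \cite[Chapter 4, Lemma 1.1]{Paz83} If $f:[0,c]\to Y$ is continuous and $\int_0^ce^{ny}f(y)\,dy$ is bounded over $n=1,2,\dots$, then $f=0$.
\end{itemize}
The next lemma recognizes the graph of $J$: if the resolvent of $L$ at $m$ involves only positive levels, then $m$ lies in this graph.

\begin{lemma}\label{lem:key}
Let $m\in L^\infty_T(\sX)$. For $\lambda>0$, let $u_\lambda\in\sD(L)$ satisfy $(\lambda-L)u_\lambda=m$ and
\[
u_\lambda(z)=\lambda\int_\bR e^{-\lambda y}F(z,y)\,dy,\qquad z\in\sX .
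\]
Here $F$ is Borel, continuous in $y$, bounded by $C(1+|y|)$, and zero if $y\le0$ or $s\ge T$. Assume that $F$ is $C$-Lipschitz in $y$, or that \eqref{eq:B} holds. Then $m=\wh Jm^+$ and $u_\lambda=\wh JR_\lambda m^+$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:exist}, the hypotheses are also met by $\wh Jm^+$, $\wh JR_\lambda m^+$ and the Lipschitz function $\int_0^{y\vee0}W_\ell m^+\,d\ell$. After subtracting these and enlarging $C$, we may assume that $m^+=0$. It suffices to show that $F=0$, since then $u_\lambda=0$ and $m=0$.

Fix $z$ with $s<T$. Let $\sigma_n:=\inf\{t\ge s:\rho_t\ge n\}$, and let $\sigma$ be a stopping time with $s\le\sigma\le\sigma_n\wedge T$. We claim that
\begin{equation}\label{eq:F}
F(z,y)=\bE_z\Big(F(Z_\sigma,y-\phi_\sigma)+\int_s^\sigma\1_{\{\phi<y\}}m\,d\phi\Big),\qquad y\in\bR .
\end{equation}
Both sides vanish for $y\le-n$ and grow at most linearly. Both are continuous in $y$, since $d\rho$ does not charge $\{\phi=y\}$. By \eqref{eq:Dynkin} they have the same Laplace transform. This proves \eqref{eq:F}.

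Fix $y>0$ and an integer $k\geq1$, and put $y_j:=jy/k$. For $1\le j\le k$, use \eqref{eq:F} with $\sigma=\tau_{y_j}\wedge\sigma_n\wedge T$ at the levels $y_j$ and $y_{j-1}$, and subtract. The difference
\[
F(Z_\sigma,y_j-\phi_\sigma)-F(Z_\sigma,y_{j-1}-\phi_\sigma)
\]
is zero if $\sigma=\tau_{y_j}$ or $\sigma=T$. Otherwise $\sigma_n<T$. In the Lipschitz case the difference is then at most $Cy/k$ in modulus. Under \eqref{eq:B} the event $\{\sigma_n<T\}$ has probability zero once $n>c_T$.

Let $\bar\phi$ be the running maximum of $\phi$. If $t\le\tau_{y_j}$ and $y_{j-1}\le\phi_t<y_j$, then $\bar\phi_t-\phi_t\le y/k$. Summing over $j$ and using $m^+=0$, we obtain for large $n$
\[
|F(z,y)|\le Cy\,\bP_z(\sigma_n<T)+\|m\|\,\bE_z\int_s^{\sigma_n\wedge T}\1_{\{\bar\phi-\phi\le y/k\}}\1_{\sX_-}\,d\rho .
\]
The derivative of $\phi$ cannot be negative at a time $t>s$ with $\phi_t=\bar\phi_t$. Hence the last expectation tends to zero as $k\to\infty$, by dominated convergence. Now let $n\to\infty$ and use Assumption \ref{ass}(ii).
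\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:prob}]
Only uniqueness remains. Let $(S,H)$ be a solution satisfying (b), and let $h\in L^\infty_c(\sX_+)$. Put $m:=\wh Sh$ and $u_\lambda:=\wh S(\lambda-H)^{-1}h$, so that $(\lambda-L)u_\lambda=m$.

By \eqref{eq:U}, the supremum norm of a regular version equals its essential supremum norm. Iterating the resolvent equation and using (b), we therefore get, uniformly on $\sX$,
\[
u_\mu=\sum_{n\ge0}(\lambda-\mu)^n\,\wh S(\lambda-H)^{-n-1}h,\qquad|\mu-\lambda|<\lambda .
\]
Thus $\lambda\mapsto u_\lambda$ is real analytic, and $\sup_z|\partial^n_\lambda u_\lambda(z)|\le\|\wh S\|\|h\|\,n!\lambda^{-n-1}$.

Each $u_\lambda$ vanishes for large $s$. So there is an integer $T$ such that $m\in L^\infty_T(\sX)$ and uncountably many $u_\lambda$ vanish for $s\ge T$. By analyticity all of them do. Apply (W) in the space of bounded Borel functions that vanish for $s\ge T$, and extend $F$ by zero to $y<0$. Lemma \ref{lem:key} gives $Sh=Jh$ and $(\lambda-H)^{-1}h=R_\lambda h$.
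\end{proof}

\subsection{Uniqueness without the semigroup condition}

\begin{lemma}\label{lem:graph}
Assume \eqref{eq:B}. Let $S:L^\infty_c(\sX_+)\to L^\infty_c(\sX_-)$ be bounded, and let $M:=\wh SL^\infty_c(\sX_+)$ be its graph.
\begin{itemize}
\item[(i)] There is an $H$ such that $(S,H)$ is a solution if and only if $K_0M\subset M$. In that case $H$ is unique, $H$ is onto, and $K_\lambda M\subset M$ for all real $\lambda$.
\item[(ii)] If $\limsup_{\lambda\to\infty}\lambda^{-1}\log\|K_\lambda m\|\le0$ for every $m\in M$, then $S=J$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The subspace $M_T:=M\cap L^\infty_T(\sX)$ is closed. The set of real $\lambda$ with $K_\lambda M_T\subset M_T$ is closed, because $K_\lambda$ is norm continuous on $L_T^\infty(\sX)$. It is open by the Neumann series. So if one $K_\lambda$ preserves $M$, then all do.

Let $H'g:=(L\wh Sg)^+$, defined for those $g$ with $\wh Sg\in\sD(L)$ and $L\wh Sg\in M$. Then $L\wh S=\wh SH'$ on $\sD(H')$. The operator $\lambda-H'$ is injective, and it is onto exactly when $K_\lambda M\subset M$. If $(S,H)$ is a solution, then $H\subset H'$ and some $\lambda-H$ is onto, so $H=H'$. This proves (i).

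(ii) Let $m\in M_T$ and $F(z,y):=\bE_z\int_s^\infty\1_{\{\phi<y\}}m\,d\phi$. This function is bounded, continuous in $y$, and zero if $y\le-c_T$ or $s\geq T$. By \eqref{eq:K}, $K_\lambda m(z)=\lambda\int_\bR e^{-\lambda y}F(z,y)\,dy$. For $\delta>0$, the expression
\[
\int_{-\infty}^{-\delta}e^{-\lambda(y+\delta)}F(z,y)\,dy=\frac{e^{-\lambda\delta}}\lambda K_\lambda m(z)-\int_{-\delta}^\infty e^{-\lambda(y+\delta)}F(z,y)\,dy
\]
stays bounded as $\lambda\to\infty$. By (M), $F(z,y)=0$ for $y\le-\delta$, and hence for all $y\le0$. Lemma \ref{lem:key} gives $m=\wh Jm^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $(S,H)$ be a solution, let $m\in M_T$ and $\lambda>0$, and put $u:=K_\lambda m$. By Lemma \ref{lem:graph}, $u^-=Su^+$, and it suffices to show that $\|u\|\le e^{o(\lambda)}$ as $\lambda\to\infty$. Substituting $Lu=\lambda u-m$ in \eqref{eq:U} gives, at every point,
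\begin{equation}\label{eq:star}
u=U_\lambda\big(\sgn(v)\,m\big)+2\lambda U_\lambda\big(\1_{\sX_-}u\big).
\end{equation}

\textbf{Step 1.} Let $e_\lambda:=\lambda U_\lambda\1_{\sX_-}$, which takes values in $[0,1]$. We show that $e_\lambda\to0$ a.e.\ on $\sX_+$. Let $(s,i)\in\sX_+$, with $s$ a Lebesgue point of $v(\cdot,i)$, and put $a_t:=\int_s^t\1_{\sX_-}d\rho$. The chain stays at $i$ for a positive time. Hence, almost surely, $\rho_t>0$ for $t>s$, and $a_t=o(\rho_t)$ as $t\downarrow s$. If $a\le\varepsilon\rho$ on $[s,t_1]$, integration by parts gives
\[
\lambda\int_s^\infty e^{-\lambda\rho}\,da\le\varepsilon+e^{-\lambda\rho_{t_1}}.
\]
So the left side tends to zero a.s. It is at most $1$, and the claim follows.

\textbf{Step 2.} We prove (i). Let $\kappa:=|S|$ be the total variation kernel, and let $C$ bound its mass. If $N$ is null, then $S\1_{N\cap A}=0$ a.e.\ for every Borel $A$ that is bounded in time. Letting $A$ run through a countable generating $\pi$-system, we see that $\kappa(z,N)=0$ for a.e.\ $z$. By Step 1 and bounded convergence, $\kappa e_\lambda\to0$ a.e.\ on $\sX_-$. Put
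\[
B_\lambda:=\{z\in\sX_-:\kappa e_\lambda(z)>1/8\},\qquad b_\lambda(t):=\sum_{i\in\EE}|v(t,i)|\1_{B_\lambda}(t,i).
\]
Since $\EE$ is finite, dominated convergence gives $\int_0^Tb_\lambda\,dt\to0$.

Let $w(t):=\sup\{|u(r,i)|:r\ge t,\ i\in\EE\}$. By \eqref{eq:star}, $|u(z)|\le\|m\|/\lambda+2e_\lambda(z)w(s)$ for all $z$. The measure $\kappa(z,\cdot)$ is carried by times at least $s$, and $w$ is nonincreasing. Therefore
\[
|u(z)|=|Su^+(z)|\le\frac{C\|m\|}\lambda+\frac{w(s)}4\qquad\text{for a.e. }z\in\sX_-\setminus B_\lambda .
\]
Insert this bound in \eqref{eq:star}, and use $|u|\le w$ on $B_\lambda$. For all $z$ with $s\le T$ we get
\[
|u(z)|\le\frac{(1+2C)\|m\|}\lambda+\frac{w(s)}2+2\lambda\int_s^Tb_\lambda(t)w(t)\,dt .
\]
The right side is nonincreasing in $s$, so it also bounds $w(s)$. Gronwall's inequality yields
\[
\|u\|\le\frac{2(1+2C)\|m\|}\lambda\exp\Big(4\lambda\int_0^Tb_\lambda\,dt\Big)\le e^{o(\lambda)} .
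\]

\textbf{Step 3.} We prove the uniqueness in (ii), so (a) is no longer assumed. After changing $v$ on a Lebesgue null set of times, we have $\sX_\pm=\bR_+\times\EE_\pm$ for some sets $\EE_\pm$. Let $\zeta$ be the exit time of $X$ from $\EE_+$. For every $\delta>0$,
\begin{equation}\label{eq:eta}
\begin{split}
\eta_T(\lambda)&:=\sup_{z\in\sX_+}\bE_z\big(e^{-\lambda\rho_\zeta}\1_{\{\zeta<T\}}\big)\\
&\le\sup_{s<T}\int_s^{s+\delta}\|\La_t\|\,dt+\exp\Big(-\lambda\inf_{s<T,\,i\in\EE_+}\int_s^{s+\delta}v(t,i)\,dt\Big).
\end{split}
\end{equation}
The infimum is positive by compactness. Hence $\eta_T(\lambda)\to0$ as $\lambda\to\infty$. By \eqref{eq:star},
\[
\|u^+\|\le\|m\|/\lambda+2\eta_T(\lambda)\|S\|\,\|u^+\| .
\]
So $\|u^+\|=O(1/\lambda)$, and the same is true of $u^-=Su^+$.

\textbf{Step 4.} We invert $\Psi$ by counting jumps, as is done for a related series in \cite{BCG23}. Each application of $\Psi-I$ is an expectation at a stopping time by which $X$ has passed between $\EE_+$ and $\EE_-$. By the strong Markov property, the norm of $(\Psi-I)^k$ on $L^\infty_T(\sX)$ is at most the largest probability of $k$ or more jumps before $T$. This is at most $(\int_0^T\|\La_t\|\,dt)^k/k!$. So $\Psi$ is invertible on each $L^\infty_T(\sX)$. By \eqref{eq:WH}, $L$ extends $\Psi\diag(G^+,-G^-)\Psi^{-1}$. The latter operator is onto by Lemma \ref{lem:graph}(i), and $L$ is injective. Hence they coincide.
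\end{proof}

\subsection{The factorization on continuous functions}

\begin{proof}[Proof of Theorem \ref{thm:C0}]
By right-continuity, $Z_{\tau_\ell}\in\sX_+$ whenever $\tau_\ell<\infty$, and $\tau_0=s$ when $z\in\sX_+$. So the identities in Step 1 of Proposition \ref{prop:exist} now hold at every point.

\textbf{Step 1.} Let $S$ be bounded, $\lambda>0$, and $g,h\in C_0(\sX_+)$. The equation $(\lambda-H_S)g=h$ reads
\[
\partial_sg+(\mathsf A-\lambda\mV_+)g=-(\mV_+h+\mathsf BSg).
\]
The evolution system of $\mathsf A-\lambda\mV_+$ decays exponentially. By variation of constants, the equation is therefore equivalent to
\begin{equation}\label{eq:fix}
g(z)=\bE_z\Big(\int_s^\zeta e^{-\lambda\rho}h\,d\rho+e^{-\lambda\rho_\zeta}(Sg)(Z_\zeta)\Big),\qquad z\in\sX_+ .
\end{equation}
The right side of \eqref{eq:fix} is always locally absolutely continuous and in $C_0(\sX_+)$.

\textbf{Step 2.} We prove (i). Let $g\in C_c(\sX_+)$. Starting from $(s,i)\in\sX_+$, we have $Z_{\tau_\ell}=(s+\ell/v(i),i)$ unless the chain jumps by that time. The probability of such a jump tends to zero with $\ell$, uniformly for bounded $s$. Hence $\cP_\ell g\to g$ uniformly. It follows that $\ell\mapsto\cP_\ell g$ is continuous in the supremum norm, and that $\lambda R_\lambda g\to g$ uniformly as $\lambda\to\infty$.

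The function $\wh JR_\lambda g$ is regular, so it is in $C_c(\sX)$ by Lemma \ref{lem:L}(iii). Consequently $R_\lambda g$ and $Jg=\lim_\lambda J\lambda R_\lambda g$ are in $C_0$. By density, $J$ and $R_\lambda$ act on $C_0$. By the Hille-Yosida theorem and the uniqueness of Laplace transforms, $(\cP_\ell)$ is a Feller semigroup. Call its generator $G_0$.

Since $L_0$ is closed, the identity $(\lambda-L_0)\wh JR_\lambda g=\wh Jg$ from \eqref{eq:res} extends from $C_c$ to $C_0$. Thus $L_0\wh J=\wh JG_0$ on $\sD(G_0)$, and the first row gives $G_0\subset H_J$. Finally, $\lambda-H_J$ is injective. To see this, evaluate \eqref{eq:fix} with $h=0$ and $S=J$ at a maximum point of $|g|$, and use $\|J\|\le1$ and $\bE_ze^{-\lambda\rho_\zeta}<1$. Hence $G_0=H_J$.

\textbf{Step 3.} Let $S$ be a bounded solution of \eqref{eq:WH0}. In case (ii) take any finite $T$, and in case (iii) take $T=\infty$. Let $C_T$ consist of the functions in $C_0$ that vanish for $s\ge T$, so that $C_\infty=C_0$. In both cases $S$ preserves $C_T$, and $\eta_T(\lambda)\to0$ by \eqref{eq:eta}. Let $\lambda$ be so large that $4\eta_T(\lambda)\|S\|\le1$, and put $q(u):=u^--Su^+$. We claim that
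\begin{equation}\label{eq:quot}
\|q(u)\|\le\frac{2(1+\|S\|)}\lambda\,\big\|q\big((\lambda+L_0)u\big)\big\|,\qquad u\in\sD(L_0)\cap C_T .
\end{equation}

By \eqref{eq:fix} and the contraction principle in $C_T$, there is $g\in\sD(H_S)\cap C_T$ with $(\lambda-H_S)g=((\lambda-L_0)u)^+$. By \eqref{eq:WH0}, replacing $u$ with $u-\wh Sg$ changes neither side of \eqref{eq:quot}. So we may assume that $(L_0u)^+=\lambda u^+$. With $p:=q((\lambda+L_0)u)$, we then have
\[
f:=\lambda u-\sgn(v)L_0u=\binom0{p+2\lambda Su^+}.
\]
The equality $u=U_\lambda f$ holds by the proof of \eqref{eq:U}, because $u(Z_t)\to0$ as $t\to\infty$. Hence $\lambda\|u\|\le\|f\|$ and $\lambda\|u^+\|\le\eta_T(\lambda)\|f\|$. The second inequality gives $\|f\|\le\|p\|+\|f\|/2$. The first then gives \eqref{eq:quot}.

\textbf{Step 4.} Let $h\in C_c(\sX_+)\cap C_T$. Since $v$ is bounded, $\cP_ch=0$ for some $c>0$. By (i), the function $g:=\int_0^ce^{\lambda\ell}\cP_\ell h\,d\ell$ belongs to $\sD(H_J)\cap C_T$ and satisfies $(\lambda+H_J)g=-h$. Apply \eqref{eq:quot} to $u=\wh Jg$. For all large $\lambda$ this gives
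\[
\Big\|\int_0^ce^{\lambda\ell}(J-S)\cP_\ell h\,d\ell\Big\|\le\frac{2(1+\|S\|)}\lambda\,\|(J-S)h\| .
\]
By (M), $(J-S)\cP_\ell h=0$ on $[0,c]$. In particular $Sh=Jh$. In both cases this covers every $h\in C_c(\sX_+)$, so $S=J$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:sharp}}\label{app}

In both examples $X$ is constant, so $K_0m(s,x)=\int_s^\infty m(t,x)v(t,x)\,dt$. By Lemma \ref{lem:graph}(i), it suffices to find a suitable $S\ne J$ whose graph is invariant under $K_0$.

\begin{proof}[Proof of (i)]
The states decouple. We keep $J$ on the other states and suppress $i$. The function $\varphi(t):=\int_0^tv$ is not monotone. After replacing $v$ with $-v$ if necessary, there are $t_1<t_2$ with $\varphi(t_1)=\varphi(t_2)<\varphi(t_0)$, where $t_0$ maximizes $\varphi$ on $[t_1,t_2]$.

Form two one-state models. The \emph{outer} model is obtained by deleting $[t_1,t_2)$ from the time axis. The \emph{loop} runs through $[t_0,t_2)$, then through $[t_1,t_0)$, and has rate zero afterwards. Let $S:=J^{\rm out}\oplus J^{\rm loop}$, which is a positive contraction.

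The loop starts at its maximum, so $W_\ell g$ vanishes at its starting point for all $\ell$ and $g$. Letting $\lambda\downarrow0$ in \eqref{eq:res}, we have at every point, in any model satisfying \eqref{eq:B},
\begin{equation}\label{eq:K0}
K_0\wh Jg=\int_0^\infty W_\ell g\,d\ell .
\end{equation}
Hence every $m$ in the graph of $S$ satisfies $\int_{t_1}^{t_2}m\,d\varphi=0$. It follows that
\[
K_0m=K_0^{\rm out}m\ \text{ off }[t_1,t_2),\qquad K_0m=K_0^{\rm loop}m+K_0m(t_0)\ \text{ on }[t_1,t_2).
\]
The loop also ends at its maximum. So $J^{\rm loop}1=1$ a.e., that is, constants lie in the graph of $J^{\rm loop}$. By Proposition \ref{prop:exist} and Lemma \ref{lem:graph}(i), applied to the two models, $K_0m$ lies in the graph of $S$.

To see that $S\ne J$, take $g=\1_{[t_1,t_2)}$ on $\sX_+$. Then $K_0\wh Sg(t_1)=0$, whereas \eqref{eq:K0} gives $K_0\wh Jg(t_1)=\varphi(t_0)-\varphi(t_1)>0$.
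\end{proof}

The second example needs a nonzero idempotent kernel that looks strictly forward. Idempotents of this nature are known in Hilbert space from Larson's work \cite{Lar85}. We obtain one from a one-sided reproducing formula of the kind used in \cite{Ryc99}.

\begin{proof}[Proof of (ii)]
Let $\EE:=\{0,1,2,\dots\}\times[0,1]$. For $x=(n,a)$, let $v(\cdot,x)$ equal $2^{n+1}$ on the first half of $[a,a+2^{-n})$, equal $-2^{n+1}$ on the second half, and vanish elsewhere. The level thus rises from $0$ to $1$ and falls back to $0$. In particular $\rho\le2$ and $J=0$.

Parametrize both $\sX_+$ and $\sX_-$ by the state $x$ and the level $y\in[0,1]$. A Borel set is null exactly when each of its $x$-sections is Lebesgue null. With integrals taken in the level variable,
\[
K_0\binom gh(x,y)=\binom{\int_y^1g-\int_0^1h}{-\int_0^yh}.
\]
Let $\Pi$ be a bounded signed kernel on $\EE$ with $\Pi^2=\Pi$, and let $S$ act as $\Pi$ in the variable $x$. By Fubini's theorem, $S$ respects null sets, and
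\[
\Pi\Big(\int_y^1g-\int_0^1\Pi g\Big)=-\int_0^y\Pi g .
\]
So the graph of $S$ is $K_0$-invariant. Condition (a) holds if $\Pi((n,a),\cdot)$ is carried by $\{(n',a'):a'\ge a+2^{-n}\}$. It remains to construct such a $\Pi\ne0$.

Let $p$ be a smooth probability density supported in $[2,3]$. Define commuting operators by $\Theta_{-1}:=0$ and $\Theta_nf(a):=\int f(a+2^{-n}r)p(r)\,dr$ for $n\ge0$. Let $Y$ be the Banach space of $\frac12$-H\"older functions on $\bR_+$ that vanish on $[1,\infty)$. For $f\in Y$, and for bounded Borel $c$ on $\EE$ extended by zero to $a>1$, put
\[
\cA f(n,a):=2^{n/2}(\Theta_n-\Theta_{n-1})f(a),\qquad\cB c:=\sum_{n\ge0}2^{-n/2}(\Theta_n+\Theta_{n-1})c(n,\cdot).
\]
Since $|\Theta_nf-f|\le C2^{-n/2}\|f\|_Y$, the operator $\cA$ is bounded from $Y$ to the bounded Borel functions. For $|c|\le1$, the $n$th term of $\cB c$ is bounded by $2\cdot2^{-n/2}$ and has Lipschitz constant at most $C2^{n/2}$. Since $\sum_n\min(2^{-n/2},2^{n/2}\delta)\le C\sqrt\delta$, the operator $\cB$ is bounded into $Y$. Moreover,
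\[
\cB\cA f=\sum_{n\ge0}(\Theta_n^2-\Theta_{n-1}^2)f=f .
\]
Thus $\Pi:=\cA\cB$ is a nonzero bounded idempotent. It is a composition of finite signed kernels, so it is a signed kernel, and its total variation is at most its operator norm. Finally, $\cA f(n,a)$ involves $f$ only on $[a+2^{1-n},\infty)$, and $\cB c(a)$ involves $c(n',a')$ only for $a'\ge a$. Hence $\Pi$ has the required support.
\end{proof}

\end{document}
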